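\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem*{quesE}{Question E}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tot}[1]{\langle #1\rangle}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

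\title{The index of the agemo subgroup in finite $p$-groups of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-S\'anchez and Weigel proved that $|P:P^p|\leq|\Omega_1(P)|$ for a finite $p$-central $p$-group $P$ of height $p-2$. We extend this bound to all finite $p$-groups, at the unavoidable cost of an exponent on the right-hand side. In any finite group $G$ the index $|G:G^n|$ divides the square of the number of solutions of $x^n=1$ (Thm.~A). Every finite $p$-group $P$ satisfies $|P:P^p|\leq|\Omega_1(P)|^{1+Cp^{-1/4}}$ with an absolute constant $C$ (Thm.~B). Thus the best exponent valid for all primes is $2$, and the best exponent for the prime $p$ tends to $1$ as $p\to\infty$ (Cor.~C). The main step is to show that for large $p$ a finite group of exponent $p$ has a normal subgroup of bounded class and small index (Thm.~D).
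\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Let $p$ be a prime and $P$ a finite $p$-group. Write $\Omega_i(P)$ for the subgroup generated by the solutions of $x^{p^i}=1$, and $P^{p^i}$ for the subgroup generated by the $p^i$-th powers. Following \cite{GW}, the group $P$ is {\it $p^i$-central of height $k$} if $\Omega_i(P)$ lies in the $k$-th term of its upper central series. Of course, every finite $p$-group has this property for some $k$. J.~Gonz\'alez-S\'anchez and T.~S.~Weigel proved in \cite[Thm.~C]{GW} that
\begin{equation}
\label{eq:GW}
|P:P^p|\leq|\Omega_1(P)|
\end{equation}
if $k\leq p-2$, or if $k=p-1$ and $i\geq2$. The subject of this paper is what remains of \eqref{eq:GW} when the height is unrestricted.

Inequality \eqref{eq:GW} is known for several other special classes. It holds for regular groups (see \cite[III.10]{Hup}) and for powerful groups (see \cite{HL}). By a theorem of M.~Y.~Xu it also holds when $p$ is odd and $\Omega_1(\gamma_{p-1}(P))$ is central (see \cite[\S2]{Gue}). However, it fails as soon as the height leaves the range of \cite{GW}. The following group belongs to a family constructed in \cite[Example~1]{GZ}.

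\begin{example}
\label{ex:max}
Let $\zeta$ be a primitive $p$-th root of unity, $\pi=\zeta-1$, and $R=\Z[\zeta]/(\pi^p)$. Extend the additive group $R$ to a group $P$ of order $p^{p+1}$ by an element $y$ which acts as $\zeta$ and satisfies $y^p=\pi^{p-1}$. For $r\in R$ and $0<j<p$ one has $(y^jr)^p=y^{jp}\neq1$. Hence $\Omega_1(P)=\pi R$ and $P^p=\pi^{p-1}R$, so that
\[
|P:P^p|=p^p=|\Omega_1(P)|^{p/(p-1)}.
\]
The group $P$ is $p$-central of height $p-1$, and $p^i$-central of height $p$ for all $i$. Its direct powers give arbitrarily large examples with the same heights and the same exponent $p/(p-1)$.
\end{example}

For general $P$, A.~Mann and J.~Gonz\'alez-S\'anchez bounded $|P:P^p|$ by a function of $p$ and $|\Omega_1(P)|$ (see \cite[\S1]{GW} and the references there). If $p$ is odd and $|\Omega_1(P)|=p^n$, then T.~J.~Laffey's theorem \cite{Laf} says that every subgroup of $P$ is generated by $n$ elements. Applied along the derived series of $P/P^p$, this gives $|P:P^p|\leq|\Omega_1(P)|^{O(\log 2n)}$. We know of no earlier general bound with an exponent independent of $n$.

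Our first result provides such a bound. It applies to all finite groups and all powers, and it involves only the number
\[
\omega_n(G)=|\{\,x\in G\mid x^n=1\,\}|
\]
of solutions, rather than the subgroup they generate (see \S\ref{s:char}).

\begin{thmA}
Let $G$ be a finite group and let $n\geq1$. Then $|G:G^n|$ divides $\omega_n(G)^2$. In particular, $|P:P^{p^i}|\leq|\Omega_i(P)|^2$ for every finite $p$-group $P$ and every $i\geq1$.
\end{thmA}

By Example~\ref{ex:max} with $p=2$, the square cannot be replaced by a smaller power. Our main result says that for large primes \eqref{eq:GW} is nevertheless almost true, whatever the height (see \S\ref{ss:agemo}).

\begin{thmB}
There is an absolute constant $C$ such that, for every prime $p$ and every finite $p$-group $P$,
\[
|P:P^p|\leq\omega_p(P)^{1+Cp^{-1/4}}\leq|\Omega_1(P)|^{1+Cp^{-1/4}}.
\]
\end{thmB}

Let $e(p)$ be the least real number such that $|P:P^p|\leq|\Omega_1(P)|^{e(p)}$ for all finite $p$-groups $P$. The two theorems and Example~\ref{ex:max} give the following.

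\begin{corC}
One has
\[
1+\frac1{p-1}\leq e(p)\leq\min\{\,2,\ 1+Cp^{-1/4}\,\}.
\]
In particular, $\max_pe(p)=e(2)=2$ and $\lim_{p\to\infty}e(p)=1$. For each $k\geq p-1$ the same inequalities hold for the best exponent among $p$-central $p$-groups of height $k$.
\end{corC}

Theorem B rests on a structure theorem for the quotient $P/P^p$. The bound on the class in it depends neither on the group nor on the prime.

\begin{thmD}
There is an absolute constant $C_1\geq1$ with the following property. Let $0<\eps\leq1/2$, let $p\geq C_1\eps^{-4}$, and let $E$ be a finite group of exponent $p$. Then $E$ has a normal subgroup of nilpotency class at most $C_1\eps^{-3}$ and index at most $|E|^\eps$.
\end{thmD}

For the proof we first treat groups of class at most $p/3$ by means of an extremal filtration of their Lie algebra (see \S\ref{s:lie}). In \S\ref{s:sub} we show how to reach this range of classes by passing to characteristic subgroups of small index. The two parts are combined in \S\ref{s:exp}.

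We do not determine $e(p)$ for any odd $p$, and we have no reason to believe that the rate $p^{-1/4}$ is optimal.

\begin{quesE}
Is $e(p)=1+O(1/p)$?
\end{quesE}

{\it Notation and conventions.} Commutators are left normed, and $[M,_{(n)}A]$ stands for $[M,A,\ldots,A]$ with $n$ copies of $A$. The nilpotency class of $G$ is $\cl(G)$, and $G'$ is the derived subgroup; the same notation is used for Lie algebras. The trivial group counts as a group of exponent $p$. Vector spaces are finite-dimensional, and groups act on modules from the right.

\section{Counting solutions of $x^n=1$}
\label{s:char}
The use of characters here is in the spirit of the proof of the Alperin--Feit--Thompson theorem on involutions in $2$-groups (see \cite[Thm.~4.9]{Isa}).

\begin{prop}
\label{prop:char}
Let $N$ be a normal subgroup of a finite group $G$, and let $\theta$ be a generalized character of $G$ which vanishes outside $N$. Then $|G:N|$ divides $\theta(1)^2$.
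\end{prop}

\begin{proof}
Put $q=|G:N|$. Let $\psi$ run through representatives of the $G$-orbits on $\Irr(N)$. Let $t_\psi$ be the length of the orbit of $\psi$, and put $a_\psi=[\theta_N,\psi]\in\Z$. Then
\begin{equation}
\label{eq:theta}
\theta(1)=\textstyle\sum_\psi a_\psi t_\psi\psi(1).
\end{equation}
Fix $\psi$ and write $\psi^G=\sum e_\chi\chi$, where $\chi$ runs through the irreducible characters of $G$ lying over $\psi$. By Clifford's theorem $\chi_N$ is $e_\chi$ times the orbit sum of $\psi$. Comparing degrees gives $t_\psi\sum e_\chi^2=q$. Since $\theta$ vanishes outside $N$,
\[
[\theta,\chi]=[\theta_N,\chi_N]/q=a_\psi t_\psi e_\chi/q.
\]
These numbers are integers, and the sum of their squares is $a_\psi^2t_\psi/q$. Hence $q$ divides the square of each summand in \eqref{eq:theta}. The integers whose square is divisible by $q$ form an ideal of $\Z$, and the proposition follows.
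\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\theta(g)=|\{x\in G\mid x^n=g\}|$. For a character $\chi$, the function $\chi^{(n)}(x)=\chi(x^n)$ is a generalized character, because Newton's identities express it as an integral polynomial in the exterior powers of $\chi$. Thus $[\chi,\theta]=[\chi^{(n)},1_G]\in\Z$, and $\theta$ is a generalized character. It vanishes outside $G^n$, and $\theta(1)=\omega_n(G)$. Now apply Proposition~\ref{prop:char}.
\end{proof}

\section{Lie algebras of class at most $p/3$}
\label{s:lie}
This section is devoted to the following statement.

\begin{prop}
\label{prop:cover}
Put $C_0=2^{45}$. Let $B$ be a finite group of exponent $p$ and class at most $p/3$, and let $0<\delta\leq1$. Then $B$ has a characteristic subgroup $Y$ such that
\[
\cl(Y)\leq C_0\delta^{-3}\qquad\text{and}\qquad|B:YB'|\leq|B|^\delta.
\]
\end{prop}

Until its proof in \S\ref{ss:cover}, the ground field is the algebraic closure $\bar\F_p$, and $L$ is a Lie algebra of dimension $D$ and class $N\leq p/3$.

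\subsection{The extremal valuation}
\label{ss:val}
A {\it valuation} on a vector space $V$ is a map $u\colon V\to\R\cup\{\infty\}$, finite exactly on the non-zero vectors, such that each set $\{v\mid u(v)\geq s\}$ is a subspace. A basis is {\it adapted} to $u$ if each of these subspaces is spanned by a part of it. An adapted basis of a subspace extends to an adapted basis of $V$. Any two valuations have a common adapted basis, as any two flags do.

For a subspace $W$, let $u\tot W$ be the sum of the values of $u$ on an adapted basis of $W$. The sum over any other basis of $W$ is at most $u\tot W$. Comparing the dimensions of the intersections with $\{u\geq s\}$ for all $s$, one obtains
\begin{equation}
\label{eq:super}
u\tot{W_1}+u\tot{W_2}\leq u\tot{W_1+W_2}+u\tot{W_1\cap W_2}.
\end{equation}

A valuation $u$ on a Lie algebra is a {\it Lie valuation} if $u([x,y])\geq u(x)+u(y)$ for all $x,y$. If an adapted basis has values $u_i$ and structure constants $c_{ij}^l$, this means
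\begin{equation}
\label{eq:cone}
u_l\geq u_i+u_j\quad\text{whenever}\quad c_{ij}^l\neq0.
\end{equation}
The next construction is modelled on G.~Kempf's optimal flags \cite{Kem}.

\begin{lemma}
\label{lem:phi}
There is a unique Lie valuation $\phi$ on $L$ for which $\sum_i\phi_i(1-\phi_i)$, taken over an adapted basis, is maximal. It is non-negative and invariant under all semilinear automorphisms of $L$.
\end{lemma}

\begin{proof}
As the basis varies, \eqref{eq:cone} defines only finitely many closed convex cones in $\R^D$. Hence the maximum is attained. Two maximizers have a common adapted basis and so lie in one cone, where they coincide by strict concavity. Invariance follows from uniqueness.

Since $N\leq p/3$, the map $\exp(\ad x)$ is an automorphism for every $x\in L$, and $\ad x$ is a polynomial in it. Hence the subspaces $\{\phi\geq s\}$ are ideals. It follows that $\max(\phi,0)$ is a Lie valuation, and by maximality it equals $\phi$.
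\end{proof}

Let $\fg=\bigoplus_s\fg_s$, with $\fg_s=\{\phi\geq s\}/\{\phi>s\}$, be the associated graded Lie algebra. It has dimension $D$ and class at most $N$. For an interval $I$ put $\fg_I=\bigoplus_{s\in I}\fg_s$; the symbols $\fg_{\geq b}$ and $\fg_{<b}$ have the evident meaning.

\begin{lemma}
\label{lem:first}
\begin{itemize}
\item[(a)] Every Lie valuation $u$ on $\fg$ satisfies
\[
u\tot\fg\leq2\int_0^\infty u\tot{\fg_{\geq b}}\,db.
\]
\item[(b)] One has $\fg_s=0$ for $s>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a basis $(f_i)$ of $\fg$ adapted both to $u$ and to the flag $(\fg_{\geq b})$. Put $u_i=u(f_i)$, and let $\phi_i$ be the degree of the lowest homogeneous component of $f_i$. These components form a basis of $\fg$, which lifts to a basis $(e_i)$ of $L$ adapted to $\phi$.

If a structure constant $c_{ij}^l$ of $(e_i)$ is non-zero, then $\phi_l\geq\phi_i+\phi_j$. In case of equality it agrees with the corresponding structure constant of $(f_i)$, and then $u_l\geq u_i+u_j$. So for small $\tau>0$ the values $\phi_i+\tau u_i$ on $(e_i)$ define a Lie valuation on $L$. Maximality of $\phi$ gives
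\begin{equation}
\label{eq:first}
\textstyle\sum_i(1-2\phi_i)u_i\leq0.
\end{equation}
This is (a), because $\sum_i\phi_iu_i=\int_0^\infty u\tot{\fg_{\geq b}}\,db$.

(b) Let $\fh$ be a proper graded subalgebra of $\fg$. The function equal to $0$ on $\fh\setminus\{0\}$ and to $-1$ outside $\fh$ is a Lie valuation. By \eqref{eq:first}, the mean degree of a homogeneous basis of $\fg/\fh$ is at most $1/2$.

Suppose that $\fg_s\neq0$ with $s>1$. Take a non-zero functional $\lambda$ on $\fg$ vanishing on all other components. The radical $\fr$ of the form $\lambda([x,y])$ is a graded subalgebra, and $(\fg/\fr)_a$ is dual to $(\fg/\fr)_{s-a}$. If $\fr\neq\fg$, then $\fg/\fr$ has mean degree $s/2$. If $\fr=\fg$, then $\ker\lambda$ is a graded subalgebra whose quotient has degree $s$. Both cases are impossible.
\end{proof}

\subsection{The valuation of a nilpotent operator}
\label{ss:mono}
We recall the monodromy filtration (see \cite[\S1.6]{Del}). Let $T$ be a nilpotent operator on $V$. On each chain $e,Te,\ldots,T^{\ell-1}e$ of a Jordan basis put
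\[
\mu_V(T^ie)=2i+1-\ell.
\]
Declaring this basis adapted defines an integer-valued valuation $\mu_V$ with $\mu_V\tot V=0$. It satisfies
\begin{equation}
\label{eq:mono}
\{\mu_V\geq s\}=\sum_{i,j\geq0,\ i-j\geq s}\image T^i\cap\ker T^{j+1}.
\end{equation}
Thus $\mu_V$ does not depend on the basis, and linear maps commuting with $T$ do not decrease $\mu$. In particular, for every $T$-invariant subspace $W$,
\begin{equation}
\label{eq:sub}
\mu_V|_W\geq\mu_W\qquad\text{and}\qquad\mu_V\tot W\geq0.
\end{equation}

\begin{lemma}
\label{lem:CG}
Let $T$ act nilpotently on $V_1,V_2,V_3$, with $T^aV_1=0$, $T^bV_2=0$ and $a+b\leq p+1$. Let $V_1\times V_2\to V_3$ be a bilinear map such that $T(vw)=(Tv)w+v(Tw)$. Then $\mu_{V_3}(vw)\geq\mu_{V_1}(v)+\mu_{V_2}(w)$.
\end{lemma}

\begin{proof}
It suffices to treat $V_3=V_1\otimes V_2$, where $V_1$ and $V_2$ are single Jordan blocks. A block of length $\ell\leq p$ can be identified with the simple $\SL_2$-module of highest weight $\ell-1$. Here $T$ acts as the positive root vector of the Lie algebra, and $\mu$ is given by the torus weights. Since $a+b\leq p+1$, the tensor product is semisimple (see \cite{Ser}), and its highest weights are at most $p-1$. So $\mu$ is given by the torus weights on $V_1\otimes V_2$ too, and these are additive.
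\end{proof}

The following estimate is the heart of the argument. The valuation attached to a generic element of $S$ has little effect on either side of Lemma~\ref{lem:first}(a). Generators of $\fg$ lying in $S$ allow one to raise it, so there cannot be many of them.

\begin{prop}
\label{prop:key}
Let $\theta\geq0$, let $c$ be a positive integer, and let $S\subseteq\fg_{[0,\theta]}$ be a subspace such that $(\ad x)^c=0$ on $\fg$ for all $x\in S$. Then
\[
\dim\,(S+\fg')/\fg'\leq16c^2\theta D.
\]
\end{prop}

\begin{proof}
Call the left-hand side $q$. We may assume that $\theta\leq1/8$.

{\it Step 1: a generic element.} The elements $x\in S$ for which all powers of $\ad x$ have maximal rank form a dense open set. Their images under $\ad$ lie in one $\GL(\fg)$-conjugacy class. Fix such an $x$ and put $T=\ad x$. The linear space $\ad S$ lies in the closure of this class, and hence in its tangent space at $T$. That tangent space is $[T,\End(\fg)]$, since the centralizers of $T$ in $\GL(\fg)$ and in $\End(\fg)$ have the same dimension. As $\ad(Ty)=[T,\ad y]$, we obtain
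\begin{equation}
\label{eq:tangent}
\ad(S+T\fg)\subseteq[T,\End(\fg)].
\end{equation}

Put $\mu=\mu_\fg$. Its finite values are at most $c-1$. The operator $T$ has Jordan blocks of length at most $N$ on $\fg$, and of length at most $2N-1$ on $\End(\fg)$, where it acts by commutation. As $3N\leq p$, Lemma~\ref{lem:CG} applies to the bracket of $\fg$ and to the evaluation map $\End(\fg)\times\fg\to\fg$. Therefore
\[
o(y):=\min_{y'\neq0}\bigl(\mu([y,y'])-\mu(y')\bigr)\geq\max\{\,\mu(y),\ \mu_{\End(\fg)}(\ad y)\,\}.
\]
Thus $\mu^+=\min(\mu+1,o)$ is an integer-valued valuation with $\mu\leq\mu^+\leq\mu+1$.

{\it Step 2: an approximate splitting.} For $b\geq0$ put
\[
A_b=\textstyle\sum_{i<c}T^i\fg_{<b},\qquad\nu(b)=\dim\fg_{[b,b+c\theta)}.
\]
Both $A_b$ and $\fg_{\geq b}$ are $T$-invariant. Their sum is $\fg$, and their intersection has dimension at most $\nu(b)$. By \eqref{eq:super}, every valuation $u$ on $\fg$ whose finite values are at most $c$ satisfies
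\begin{equation}
\label{eq:split}
u\tot{A_b}+u\tot{\fg_{\geq b}}\leq u\tot\fg+c\,\nu(b).
\end{equation}
Since $\int_0^\infty\nu(b)\,db\leq c\theta D$, there is $b_0\in(1/8,1/4]$ with $\nu(b_0)\leq8c\theta D$. Put $A=A_{b_0}$, so that $S\subseteq A$. From \eqref{eq:sub}, and \eqref{eq:split} for $u=\mu$, we get
\begin{equation}
\label{eq:muA}
\mu\tot A\leq8c^2\theta D.
\end{equation}

{\it Step 3: $\mu^+\tot A\geq q$.} The image of $S$ in $A/TA$ has dimension at least $q$, because $TA\subseteq\fg'$. Choose a basis of $A/TA$ adapted to this image and to the flag formed by the images of the spaces $A\cap\ker T^\ell$. Lift each basis vector to $A\cap\ker T^\ell$ with $\ell$ minimal. The lifts are the initial vectors of the chains of a Jordan basis of $A$, and at least $q$ of them lie in $S+TA$.

Let $e$ be one of the latter, with a chain of length $\ell$. By \eqref{eq:tangent}, the element $\ad e$ of $\End(\fg)$ lies in $\image T\cap\ker T^\ell$. So \eqref{eq:mono} gives $o(e)\geq2-\ell=\mu_A(e)+1$. As $\mu\geq\mu_A$ on $A$, it follows that $\mu^+(e)\geq\mu_A(e)+1$. On the remaining vectors of the Jordan basis $\mu^+\geq\mu_A$. Summation gives $\mu^+\tot A\geq\mu_A\tot A+q=q$.

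{\it Step 4: raising the valuation.} Choose a basis of $A$ adapted to both $\mu$ and $\mu^+$. Call a member $f$ of it {\it special} if $\mu^+(f)=\mu(f)+1$. By Step~3 and \eqref{eq:muA}, the number $z$ of special vectors satisfies
\begin{equation}
\label{eq:z}
z=\mu^+\tot A-\mu\tot A\geq q-8c^2\theta D.
\end{equation}
Extend this basis to a $\mu$-adapted basis of $\fg$. Let $u$ be the valuation with the same adapted basis which takes the value $\mu(f)+1/2$ on special vectors $f$, and $\mu(f)$ on the others. Then $u\geq\mu$, its finite values are at most $c$, and $u\tot\fg=z/2$.

If $f$ is special, then $o(f)\geq\mu(f)+1$. So for every basis vector $f'$,
\[
u([f,f'])\geq\mu(f)+\mu(f')+1\geq u(f)+u(f').
\]
If neither $f$ nor $f'$ is special, then $u([f,f'])\geq\mu(f)+\mu(f')=u(f)+u(f')$. Hence $u$ is a Lie valuation.

By \eqref{eq:sub}, $u\tot{A_b}\geq0$ for all $b$. For $b\geq b_0$ we may extend our basis of $A$ to a $\mu$-adapted basis of $A_b$, which shows that $u\tot{A_b}\geq\mu\tot{A_b}+z/2\geq z/2$. So \eqref{eq:split} gives
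\[
u\tot{\fg_{\geq b}}\leq
\begin{cases}
c\,\nu(b)+z/2&\text{if $b<b_0$,}\\
c\,\nu(b)&\text{if $b\geq b_0$.}
\end{cases}
\]
Now Lemma~\ref{lem:first}(a) implies $z/2\leq b_0z+2c^2\theta D$. As $b_0\leq1/4$, we get $z\leq8c^2\theta D$, and \eqref{eq:z} completes the proof.
\end{proof}

\subsection{Generators of small degree}
\label{ss:cover}
We next produce subspaces to which Proposition~\ref{prop:key} applies. The first half of the proof adapts the extremal argument of J.~G.~Thompson \cite{Tho}.

\begin{lemma}
\label{lem:S}
Let $\eta>0$ and let $c$ be a positive integer. Then $\fg_{[\eta,2\eta)}$ has a subspace $S$ of codimension at most $2D/c$ such that $(\ad x)^{8c}=0$ on $\fg$ for all $x\in S$.
\end{lemma}

\begin{proof}
We use only that $\fg$ is non-negatively graded, so we may rescale the degrees and assume that $\eta=1$. By averaging, there is $n\in\{0,4,\ldots,4c-4\}$ such that the numbers $b_j=n+4cj$ satisfy
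\begin{equation}
\label{eq:window}
\textstyle\sum_{j\geq0}\dim\fg_{[b_j,b_j+4)}\leq D/c.
\end{equation}
Among the graded subalgebras $\fh$ which maximize $\dim\fh_{[1,2)}-\dim\fh_{[n,n+4)}$ choose a minimal one, and put $U=\fh_{[1,2)}$. Comparison with $\fg$ shows that $U$ has codimension at most $D/c$ in $\fg_{[1,2)}$. By minimality, $U$ generates $\fh$.

Suppose that $\fh_s\neq0$ for some $s\in[n+2,n+4)$. Take a non-zero functional $\lambda$ on $\fh$ vanishing on all other components. As $\fh_s\subseteq\fh'$, the radical $\fr$ of $\lambda([x,y])$ is a proper graded subalgebra of $\fh$. The space $(\fh/\fr)_{[1,2)}$ is dual to $(\fh/\fr)_{(s-2,s-1]}$, and $(s-2,s-1]\subseteq[n,n+4)$. So $\fr$ is also a maximizer, a contradiction. Thus $\fh_{[n+2,n+4)}=0$. Since $\fh$ is generated in degrees less than $2$, it follows that $\fh_{\geq n+2}=0$. In particular, $(\ad x)^{n+1}U=0$ for $x\in U$.

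Put $W_j=\fg_{[b_j,b_j+2)}$, and choose $y_j\in W_j$ with $\dim[U,y_j]$ maximal. Let
\[
S=\{\,x\in U\mid[x,y_j]=0\text{ for all }j\geq 0\,\}.
\]
By \eqref{eq:window}, $S$ has codimension at most $D/c$ in $U$. Let $x\in S$ and $y\in W_j$. Then $[x,y]\in[U,y_j]$, for otherwise $[U,y_j+\tau y]$ would have larger dimension than $[U,y_j]$ for almost all scalars $\tau$. Write $[x,y]=[v,y_j]$ with $v\in U$. As $x$ commutes with $y_j$,
\[
(\ad x)^{n+2}y=[(\ad x)^{n+1}v,y_j]=0.
\]
The homogeneous components of $x$ have degrees in $[1,2)$. So induction on $i$ shows that $(\ad x)^{n+2+i}$ annihilates $\fg_{[b_j-i,b_j+2)}$. For $i=4c$ these spaces span $\fg$, and $n+2+4c\leq8c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $L_0$ be the Lie algebra over $\F_p$ attached to $B$ by the Lazard correspondence (see \cite[Ch.~10]{Khu}). The correspondence matches normal subgroups with ideals, and it preserves automorphisms, nilpotency class and derived subgroups. Put $L=L_0\otimes\bar\F_p$, and let $\phi$ and $\fg$ be as above.

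Proposition~\ref{prop:key} with $\theta=0$ and $S=\fg_0$ shows that $(\fg/\fg')_0=0$. For $0<\eta\leq1$ put $c=\lceil\eta^{-1/3}\rceil\leq2\eta^{-1/3}$. Lemma~\ref{lem:S} and Proposition~\ref{prop:key} give
\[
\dim(\fg/\fg')_{[\eta,2\eta)}\leq2D/c+16\,(8c)^2\,2\eta D\leq8194\,\eta^{1/3}D.
\]
Put $t=\delta^3/C_0$ and sum over $\eta=t/2,t/4,\ldots$. Since $\sum_{j\geq1}2^{-j/3}<3.9$,
\[
\dim(\fg/\fg')_{<t}\leq2^{15}t^{1/3}D=\delta D.
\]
The ideal $I=\{\phi\geq t\}$ has class at most $1/t$ by Lemma~\ref{lem:first}(b). The graded subspace of $\fg$ associated with $I+L'$ contains $\fg_{\geq t}+\fg'$, so $\dim L/(I+L')\leq\delta D$. By Lemma~\ref{lem:phi}, $I$ is invariant under the Galois group and under the automorphisms of $L_0$. Hence $I=I_0\otimes\bar\F_p$ for an ideal $I_0$ of $L_0$ which is invariant under all automorphisms. Take for $Y$ the corresponding subgroup of $B$.
\end{proof}

\section{Subgroups of small index and small class}
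\label{s:sub}
In this section $p$ is an arbitrary prime.

\subsection{Shortening the action on a module}
\label{ss:module}
We begin with another variant of Thompson's argument. A related statement for commutative algebras appears in \cite{HPPS}.

\begin{lemma}
\label{lem:thompson}
Let $X$ be a finite $p$-group of class at most $m$, $m\geq1$, and let $W$ be an $\F_p[X]$-module. Then $X$ has a subgroup $A$ with $|X:A|\leq|W|$ and $[W,_{(m+1)}A]=0$.
\end{lemma}

\begin{proof}
Choose $A$ minimal among the subgroups which maximize $|A|/|[W,_{(m)}A]|$. Comparison with $X$ gives $|X:A|\leq|W|$. Put $W_i=[W,_{(i)}A]$, and suppose that $W_{m+1}\neq0$. Take a non-zero functional $\lambda$ on $W_{m+1}/W_{m+2}$. The map
\[
W_m\times A\longrightarrow\F_p,\qquad(w,a)\longmapsto\lambda(w(a-1)),
\]
is non-zero and is a homomorphism in each variable. Its kernels $W^\circ\leq W_m$ and $A^\circ\leq A$ therefore satisfy $|W_m:W^\circ|=|A:A^\circ|>1$.

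For $a\in A$ let $\bar a$ be the operator of degree $1$ induced by $a-1$ on $\bigoplus W_i/W_{i+1}$. The identity
\begin{equation}
\label{eq:comm}
(a-1)(b-1)-(b-1)(a-1)=ba\,([a,b]-1)
\end{equation}
and $\gamma_{m+1}(A)=1$ show that every Lie bracket of $m+1$ such operators vanishes. Let $a_1,\ldots,a_m\in A^\circ$ and $a\in A$. Expanding $[\bar a,\bar a_m,\ldots,\bar a_1]=0$ expresses $\bar a_1\cdots\bar a_m\bar a$ as a linear combination of products of length $m+1$ which end in some $\bar a_i$. Hence $\lambda(w\bar a_1\cdots\bar a_m\bar a)=0$ for all $w\in W/W_1$. This says that $[W,_{(m)}A^\circ]\leq W^\circ$. So $A^\circ$ is also a maximizer, a contradiction.
\end{proof}

If a longer action is allowed, the index can be made much smaller.

\begin{prop}
\label{prop:module}
Let $m\geq1$, $R=2m(m+2)$ and $\kappa_m=32R^2$. Let $X$ be a finite $p$-group of class at most $m$, let $M$ be an $\F_p[X]$-module, and let $0<\delta\leq1$. Then $X$ has a subgroup $A$ with $|X:A|\leq|M|^\delta$ and $[M,_{(n)}A]=0$ for some $n\leq\kappa_m/\delta$.
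\end{prop}

\begin{proof}
Let $A\leq X$. For $1\leq i\leq m$ and $a\in\gamma_i(A)$, regard $a-1$ as an {\it $A$-letter} of weight $2i-1$. For $j\geq0$, let $M_j(A)$ be the sum of the images of $M$ under all words in $A$-letters of total weight at least $j$, the empty word having weight $0$. These are $A$-submodules. Let $h(A)$ be the least $j$ with $M_j(A)=0$. Then $[M,_{(h(A))}A]=0$.

We claim that if $h=h(A)\geq16R$, then $A$ has a subgroup $B$ with
\begin{equation}
\label{eq:step}
|A:B|\leq|M|^{2R/h}\qquad\text{and}\qquad h(B)\leq\Bigl(1-\frac1{16R}\Bigr)h.
\end{equation}
Write $M_j=M_j(A)$ and $\gr M=\bigoplus M_j/M_{j+1}$. Each letter induces an operator on $\gr M$ whose degree is its weight. These operators commute, by \eqref{eq:comm} and the inequality $2(i+i')-1>(2i-1)+(2i'-1)$. Their degrees are less than $2m$, and they generate $\gr M$ from its component of degree $0$.

By averaging, there is a multiple $b$ of $R$ with $0\leq b\leq h/2$ such that $W=M_b/M_{b+R}$ has order at most $|M|^{2R/h}$. Lemma~\ref{lem:thompson} gives $B\leq A$ with $|A:B|\leq|W|$ and $[W,_{(m+1)}B]=0$. Every $B$-letter is an $A$-letter of the same weight. Call a product of $m+1$ $B$-letters a {\it block}. A block maps $M_b$ into $M_{b+R}$, and its weight is less than $R-2m$. So it annihilates the components of $\gr M$ of degrees in $[b,b+2m)$. These generate all components of degree at least $b$. By commutativity, a block of weight $w$ therefore maps $M_i$ into $M_{i+w+1}$ for every $i\geq b$.

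Consider a word in $B$-letters of weight at least $j=\lceil h-h/(8R)\rceil$. Its shortest initial segment of weight at least $b$ has weight less than $b+2m$. The number of disjoint blocks in the rest of the word is at least
\[
\frac{j-b}R-2\geq\frac{3h}{8R}-2\geq\frac h{8R}.
\]
So the word maps $M$ into $M_h=0$. Thus $h(B)\leq j$, which proves \eqref{eq:step}.

Start with $A=X$, and apply \eqref{eq:step} as long as $h(A)>\kappa_m/\delta$. The reciprocals of the values of $h$ at which a step is made have sum at most $16R\delta/\kappa_m$. Hence the final subgroup has index at most $|M|^{32R^2\delta/\kappa_m}=|M|^\delta$.
\end{proof}

\subsection{Passing to a characteristic subgroup}
\label{ss:charsub}
By a theorem of E.~I.~Khukhro and N.~Yu.~Makarenko \cite{KM}, a nilpotent subgroup of finite index can be replaced by a characteristic one with the same bound on the class. The new index is bounded in terms of the old index and the class. We need a bound which is polynomial in the index and independent of the class, and we obtain it by allowing the class to double.

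\begin{prop}
\label{prop:charsub}
Let $X$ be a finite $p$-group with a subgroup $A$ of class at most $c$, where $c$ is a positive integer. Then $X$ has a characteristic subgroup $B$ with $\cl(B)\leq2c$ and $|X:B|\leq|X:A|^4$.
\end{prop}

\begin{proof}
Let $H$ be a finite $p$-group. Consider decreasing, left-continuous families $(H_t)_{0\leq t\leq1}$ of normal subgroups with $H_0=H$. Such a family is described by a chief series $H=N_0>\cdots>N_r=1$ and weights $0\leq w_1\leq\cdots\leq w_r\leq1$: the subgroup $H_t$ is $N_i$, where $i$ is the number of weights less than $t$. Call the family {\it admissible} if
\[
[H_{t_1},\ldots,H_{t_k}]=1\quad\text{whenever}\quad t_1+\cdots+t_k>c,
\]
and define its {\it cost} to be
\[
\sum_j(1-w_j)^2=\int_0^12(1-t)\log_p|H:H_t|\,dt.
\]
For a fixed chief series, admissibility says that $w_{j_1}+\cdots+w_{j_k}\leq c$ whenever $[N_{j_1-1},\ldots,N_{j_k-1}]\neq1$. This is a closed condition, and it holds if all weights are $0$. So an admissible family of least cost exists.

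We show that it is unique. Let $(H_t)$ and $(\tilde H_t)$ both have least cost, with data $(N_j,w_j)$ and $(\tilde N_j,\tilde w_j)$. Put
\[
K_t=\prod_{a+b\geq2t}(H_a\cap\tilde H_b).
\]
It suffices to let $a$ and $b$ run through the weights of the two families, so $(K_t)$ is left-continuous. It is admissible: commutators distribute over products of normal subgroups, and $\sum(a_i+b_i)>2c$ forces $\sum a_i>c$ or $\sum b_i>c$.

The Zassenhaus refinement of the two chief series gives a permutation $\sigma$ such that $N_{j-1}\cap\tilde N_{\sigma(j)-1}$ covers $N_{j-1}/N_j$ for each $j$. Hence $K_t$ covers this factor whenever $w_j+\tilde w_{\sigma(j)}\geq2t$. The cost of $(K_t)$ is therefore at most
\[
\textstyle\sum_j\bigl(1-\tfrac12(w_j+\tilde w_{\sigma(j)})\bigr)^2.
\]
Strict convexity forces $w_j=\tilde w_{\sigma(j)}$ for all $j$. Then $H_t\cap\tilde H_t$ covers every factor $N_{j-1}/N_j$ inside $H_t$. So $H_t\leq\tilde H_t$, and by symmetry the two families coincide. In particular, the family of least cost consists of characteristic subgroups.

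Now choose a chain from $A$ to $X$ in which each subgroup has index $p$ in the next. The constant family on $A$ is admissible and has cost $0$. Let $H<H^*$ be consecutive members of the chain, and let $(H_t)$ be the family of least cost on $H$. Its members are normal in $H^*$. Put $H^*_0=H^*$, and $H^*_t=H_t$ for $t>0$. This family is admissible, since deleting an entry $H^*$ from a commutator of normal subgroups can only enlarge it. Its cost exceeds that of $(H_t)$ by $1$.

Consequently the family $(X_t)$ of least cost on $X$ has cost at most $\log_p|X:A|$. Put $B=X_{1/2}$. Each weight less than $1/2$ contributes more than $1/4$ to the cost, so $|X:B|\leq|X:A|^4$. Admissibility gives $\gamma_{2c+1}(B)=1$.
\end{proof}

\section{Groups of exponent $p$ and the agemo subgroup}
\label{s:exp}

\subsection{Large normal subgroups of bounded class}
\label{ss:large}
Fix a positive integer $d$ so large that
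\begin{equation}
\label{eq:const}
m=2^d-1\quad\text{and}\quad K=2C_0(12d)^4\quad\text{satisfy}\quad8K\leq m,
\end{equation}
and put $C_1=6(m+12dK\kappa_m)$. These are absolute constants, and $K\leq C_1$. A group of class at most $m$ has derived length at most $d$.

\begin{proof}[Proof of Theorem D]
Fix $p$. We prove the theorem with the class bound $K\eps^{-3}$, by induction on $|E|$ and simultaneously for all permitted $\eps$. If some $\eps$ is permitted, then so is $1/2$. We may assume that $E\neq1$.

We construct normal subgroups $J_0<J_1<\cdots$ of $E$, starting with a central subgroup $J_0$ of order $p$. Write $|E:J_i|=|E|^{\beta_i}$. As long as $\beta_i>\eps$, we shall find $J_{i+1}$ with
\begin{equation}
\label{eq:loop}
\beta_{i+1}\leq\Bigl(1-\frac1{12d}\Bigr)\beta_i,\qquad\cl(J_{i+1})\leq\cl(J_i)+C_0(12d)^3\beta_i^{-3}.
\end{equation}
By the first inequality, the sum of $\beta_i^{-3}$ over the steps already made is at most $12d\,\eps^{-3}$. So every subgroup constructed satisfies
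\begin{equation}
\label{eq:class}
\cl(J_i)\leq1+C_0(12d)^4\eps^{-3}\leq K\eps^{-3}.
\end{equation}
The process ends with $\beta_i\leq\eps$, and the last subgroup is the required one.

It remains to carry out one step. Put $J=J_i$, $\beta=\beta_i>\eps$ and $\delta=\beta/(12d)$. Apply the induction hypothesis to $E/J$ with parameter $1/2$. By \eqref{eq:const}, it gives a normal subgroup of $E/J$ of class at most $m$ and order at least $|E|^{\beta/2}$. Some term $X/J$ of the derived series of this subgroup then satisfies
\begin{equation}
\label{eq:X}
X\trianglelefteq E,\qquad\cl(X/J)\leq m,\qquad|X:X'J|\geq|E|^{\beta/(2d)}=|E|^{6\delta}.
\end{equation}

The group $X/J$ acts on the $\F_p$-space $M=\bigoplus_k\gamma_k(J)/\gamma_{k+1}(J)$, whose order is $|J|$. By Proposition~\ref{prop:module}, there are a subgroup $A$ with $J\leq A\leq X$ and an integer $n\leq\kappa_m/\delta$ such that $|X:A|\leq|E|^\delta$ and $[\gamma_k(J),_{(n)}A]\leq\gamma_{k+1}(J)$ for all $k$. Using \eqref{eq:class}, we get
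\[
\cl(A)\leq m+n\cl(J)\leq m+12dK\kappa_m\eps^{-4}\leq C_1\eps^{-4}/6\leq p/6.
\]
By Proposition~\ref{prop:charsub}, $X$ has a characteristic subgroup $B$ with $\cl(B)\leq p/3$ and $|X:B|\leq|E|^{4\delta}$. By Proposition~\ref{prop:cover}, $B$ has a characteristic subgroup $Y$ with $\cl(Y)\leq C_0\delta^{-3}$ and $|B:YB'|\leq|E|^\delta$. Then $Y$ is normal in $E$, and
\[
|X:YX'J|\leq|X:YB'|\leq|E|^{5\delta}.
\]
Together with \eqref{eq:X}, this gives $|YJ:J|\geq|YX'J:X'J|\geq|E|^\delta$. So $J_{i+1}=YJ$ satisfies the first inequality in \eqref{eq:loop}. The second follows from Fitting's theorem, by which $\cl(YJ)\leq\cl(Y)+\cl(J)$.
\end{proof}

\subsection{The index of the agemo subgroup for large primes}
\label{ss:agemo}
We need one known inequality: for $p\geq5$, every finite $p$-group $Q$ satisfies
\begin{equation}
\label{eq:GK}
|Q:Q^p\gamma_{p-1}(Q)|\leq\omega_p(Q).
\end{equation}
It appears in the proof of \cite[Thm.~3]{GZ}, and we recall the reason. Choose $H\leq Q$ minimal subject to $|H:H^p\gamma_{p-1}(H)|\geq|Q:Q^p\gamma_{p-1}(Q)|$. By a theorem of Gonz\'alez-S\'anchez and B.~Klopsch \cite[Lemma~3.1, Thm.~3.3]{GK}, this minimality makes $H^p\gamma_{p-1}(H)$ central in $H$. So $H$ has class less than $p$ and is regular, whence $|H:H^p|=\omega_p(H)\leq\omega_p(Q)$.

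\begin{proof}[Proof of Theorem B]
Put $\eps=(C_1/p)^{1/4}$. We show that $|P:P^p|\leq\omega_p(P)^{1+2\eps}$, so that $C=2C_1^{1/4}$ will do. For $\eps>1/2$ this follows from Theorem~A.

Let $\eps\leq1/2$; in particular $p\geq5$. By Theorem~D, the group $E=P/P^p$ has a normal subgroup $Q/P^p$ of order at least $|E|^{1-\eps}$ and class at most $C_1\eps^{-3}=\eps p\leq p-2$. Thus $Q^p\gamma_{p-1}(Q)\leq P^p$, and \eqref{eq:GK} gives
\[
|P:P^p|^{1-\eps}\leq|Q:P^p|\leq|Q:Q^p\gamma_{p-1}(Q)|\leq\omega_p(Q)\leq\omega_p(P).
\]
Since $1/(1-\eps)\leq1+2\eps$, the theorem follows.
\end{proof}

\end{document}
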